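\documentclass[12pt,leqno]{amsart}

\usepackage{times}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of the Brown--Guentner theorem]{A short proof of the
Brown--Guentner embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that a metric space of bounded geometry embeds
uniformly into an $l^2$-direct sum of $l^p$ spaces. A point $x$ is sent to
the single function $z\mapsto\max\{d(o,z)-2d(x,z),0\}$, where $o$ is a base
point. This map is in fact bi-Lipschitz, and the space need only be locally
finite. For a countable group we obtain a proper affine isometric action on
such a sum from the roots of a single probability measure.
\end{abstract}

\maketitle

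\section*{Introduction}

Uniform embeddings, now usually called coarse embeddings, owe much of their
interest to the Novikov conjecture. A space of bounded geometry satisfies the
coarse Baum--Connes conjecture if it embeds uniformly into Hilbert space
\cite{Yu}, and the coarse Novikov conjecture if it embeds uniformly into a
uniformly convex Banach space \cite{KY}. Some spaces of bounded geometry admit
neither kind of embedding \cite{La}. Brown and Guentner \cite{BG} proved that
a reflexive target is nevertheless always available, namely an $l^2$-direct
sum of spaces $l^{p_n}(\N)$. The purpose of this note is to give a simpler
proof of their theorem, which we obtain in the following stronger form.

\begin{theorem}\label{thm:space}
Let $X$ be a locally finite metric space, for example one of bounded geometry.
There are real numbers $p_n\geq 2$ and a map
$\Phi:X\to\oplus\, l^{p_n}(\N)$ such that
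\begin{equation*}
  \tfrac12\, d(x,y)\leq\|\Phi(x)-\Phi(y)\|\leq 8\, d(x,y)
  \qquad\text{for all } x,y\in X.
\end{equation*}
In particular, $\Phi$ is a uniform embedding.
\end{theorem}

The stronger statement is also known. Ostrovskii \cite{Os} embedded every
locally finite space uniformly into every Banach space without finite cotype,
and Baudier and Lancien \cite{BL} obtained bi-Lipschitz embeddings in the same
generality. For sums like ours, the work of Ostrovska and Ostrovskii \cite{OO}
gives distortion arbitrarily close to $1$. Our contribution is the proof.

The argument of \cite{BG} attaches to each point an infinite sequence of bump
functions, one for each scale. It uses bounded geometry to choose the
exponents, subtracts the bumps at a base point to obtain a convergent series,
and counts the scales that separate two points to obtain a lower bound of
order $\sqrt{d(x,y)}$. The arguments of \cite{BL,OO} embed larger and larger
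balls and interpolate between consecutive embeddings. This leads to a case
analysis on the positions of the two points; see also \cite{Ba}. Here each
point receives one finitely supported function. There is no series to sum,
nothing to interpolate and no case analysis, and the lower bound is read off
from one coordinate.

Several ingredients are borrowed. The passage from $l^\infty$ to $l^p$ with
$p$ large is that of \cite{BG}. Geometrically growing annuli, with each point
occupying two consecutive summands, appear in \cite{BL}. Distance functions
have served as coordinates since Fr\'echet, and truncated ones are the standard
tool for embedding into $c_0$ \cite{Ah,As,KL}. Our coordinates are close to
those used in \cite{KL} for the positive cone of $c_0$. The observation we add
is that a suitable truncation already confines each function to two annuli,
which makes interpolation unnecessary.

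Brown and Guentner also proved an equivariant theorem. We recover it with
exponents that do not depend on the group.

\begin{theorem}\label{thm:group}
Every countable discrete group $\Gamma$ has a metrically proper affine
isometric action on $\oplus_{n\geq2}\, l^n(\N)$. The orbit map $\Phi$ of the
origin is a uniform embedding, and
$\|\Phi(s)-\Phi(t)\|=\|\Phi(t^{-1}s)\|$ for all $s,t\in\Gamma$.
\end{theorem}

Fixed exponents were obtained by Haagerup and Przybyszewska \cite{HP}, for all
second countable locally compact groups, by means of a metric whose balls grow
at most exponentially. A short proof for finitely generated groups, using bump
functions, is described in \cite{No}. Like these authors and \cite{BG}, we sum
the coboundaries of almost invariant vectors, following \cite{BCV}. Our vectors
are the $n$-th roots of one weight, of the kind used by Glasner and Weiss
\cite{GW}, so the action is constructed without a metric or a growth estimate.

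Section~\ref{sec:notation} fixes conventions. Sections~\ref{sec:space} and
\ref{sec:group} are independent of each other and prove
Theorems~\ref{thm:space} and~\ref{thm:group}, respectively. None of the results
cited above is used.

\section{Notation and Basic Facts}\label{sec:notation}

All direct sums are $l^2$-direct sums over countable index sets, so that
$\|\oplus v_n\|^2=\sum\|v_n\|^2$. We identify $l^p(A)$ with $l^p(\N)$ when $A$
is countably infinite, and with a subspace of $l^p(\N)$ when $A$ is finite. For
a function $f$ on a finite set $A$ we have
$\|f\|_\infty^p\leq\|f\|_p^p\leq\#A\cdot\|f\|_\infty^p$, and hence
\begin{equation}\label{eq:norms}
  \|f\|_\infty\leq\|f\|_p\leq2\,\|f\|_\infty
  \qquad\text{if } \#A\leq 2^p.
\end{equation}

We call a metric space \emph{locally finite} when its balls are finite sets.
\emph{Bounded geometry} asks in addition that the cardinality of a ball be
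bounded in terms of its radius. A map $\Phi$ from a metric space to a Banach
space is a \emph{uniform embedding} when $\|\Phi(x)-\Phi(y)\|$ always lies
between $\rho_-(d(x,y))$ and $\rho_+(d(x,y))$, for some non-decreasing
functions $\rho_\pm:[0,\infty)\to\R$ tending to infinity. An isometric action
$\alpha$ of a discrete group on a Banach space is \emph{metrically proper} when
$\{s:\|\alpha_s(0)\|\leq R\}$ is finite for every $R$.

\section{Locally Finite Case}\label{sec:space}

Fix $o\in X$ and write $|z|=d(o,z)$. The annuli
\begin{equation*}
  A_n=\{\,z\in X: 3^n\leq|z|<3^{n+1}\,\},\qquad n\in\Z,
\end{equation*}
are finite and partition $X\setminus\{o\}$. For $x\in X$ define
$\phi_x:X\to\R$ by
\begin{equation*}
  \phi_x(z)=\max\{\,|z|-2d(x,z),\;0\,\}.
\end{equation*}

\begin{lemma}\label{lem:bump}
Each $\phi_x$ is supported in the union of two annuli, and
\begin{equation*}
  \tfrac12\,d(x,y)\leq\|\phi_x-\phi_y\|_\infty\leq2\,d(x,y)
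  \qquad\text{for all } x,y\in X.
\end{equation*}
\end{lemma}

\begin{proof}
If $\phi_x(z)\neq0$, then $\bigl||x|-|z|\bigr|\leq d(x,z)<\frac12|z|$, so
$\frac23|x|<|z|<2|x|$. The upper bound is three times the lower one, which
leaves at most two annuli for $z$.

The estimate $|\phi_x(z)-\phi_y(z)|\leq2d(x,y)$ follows from the triangle
inequality. For the lower estimate we may assume $|x|\geq|y|$, so that
$d(x,y)\leq2|x|$. Then
\begin{equation*}
  \phi_x(x)-\phi_y(x)=\min\{\,|x|,\;2d(x,y)\,\}\geq\tfrac12\,d(x,y).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
Put $p_n=2+\#A_n$ and cut $\phi_x$ along the annuli:
\begin{equation*}
  \Phi(x)=\oplus\,\phi_x|_{A_n}\in\oplus\, l^{p_n}(A_n)
  \subset\oplus\, l^{p_n}(\N).
\end{equation*}
The function $\phi_x-\phi_y$ is supported in at most four annuli. Applying
\eqref{eq:norms} on each of them gives
\begin{equation*}
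  \|\phi_x-\phi_y\|_\infty\leq\|\Phi(x)-\Phi(y)\|
  \leq4\,\|\phi_x-\phi_y\|_\infty,
\end{equation*}
and the theorem follows from Lemma~\ref{lem:bump}.
\end{proof}

The same proof works for any unbounded sequence of exponents in $[1,\infty)$
prescribed in advance: place the annuli in distinct summands whose exponents
are large enough for \eqref{eq:norms}.

\section{Countable Group Case}\label{sec:group}

For a finite group the trivial action will do, so let $\Gamma$ be countably
infinite. For a function $f$ on $\Gamma$ write $(s\cdot f)(t)=f(s^{-1}t)$. The
following construction of a weight is standard; compare \cite{GW}.

\begin{lemma}\label{lem:weight}
There are a function $w:\Gamma\to(0,1]$ of sum $1$ and constants $C_s\geq1$
such that $C_s^{-1}w\leq s\cdot w\leq C_s w$ for all $s\in\Gamma$.
\end{lemma}

\begin{proof}
Take a probability measure $\mu$ on $\Gamma$ with $\mu(s)=\mu(s^{-1})>0$ for
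all $s$, and average its convolution powers:
$w=\sum_{k\geq1}2^{-k}\mu^{*k}$. Then
\begin{equation*}
  \mu(s)\,(s\cdot w)\leq\sum_{t\in\Gamma}\mu(t)\,(t\cdot w)
  =\mu*w=2w-\mu\leq2w.
\end{equation*}
This is the upper bound, with $C_s=2/\mu(s)$. For the lower bound, apply the
upper bound to $s^{-1}$ and translate by $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
For $n\geq2$ the function $f_n=w^{1/n}$ is a unit vector of $l^n(\Gamma)$.
Lemma~\ref{lem:weight} and Bernoulli's inequality give, pointwise,
\begin{equation*}
  |s\cdot f_n-f_n|\leq(C_s^{1/n}-1)\,f_n\leq\frac{C_s}{n}\,f_n.
\end{equation*}
Thus $\|s\cdot f_n-f_n\|_n\leq C_s/n$, and
$\Phi(s)=\oplus\,(s\cdot f_n-f_n)$ belongs to
$\oplus_{n\geq2}\,l^n(\Gamma)$. The group acts on this space by linear
isometries, translating each summand, and $\Phi(st)=s\cdot\Phi(t)+\Phi(s)$.
Therefore $\alpha_s(v)=s\cdot v+\Phi(s)$ is an affine isometric action with
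$\alpha_s(0)=\Phi(s)$.

Since $w$ is summable, $w(s^{-1})\to0$ as $s$ leaves the finite subsets of
$\Gamma$. Evaluating the first $N$ components of $\Phi(s)$ at the identity $e$,
we find
\begin{equation*}
  \|\Phi(s)\|^2\geq\sum_{n=2}^{N+1}\bigl|w(s^{-1})^{1/n}-w(e)^{1/n}\bigr|^2
  \longrightarrow\sum_{n=2}^{N+1}w(e)^{2/n}\geq N\,w(e).
\end{equation*}
As $N$ is arbitrary, $\|\Phi(s)\|\to\infty$, and the action is metrically
proper.

Finally, applying the isometry $\alpha_{t^{-1}}$ gives
$\|\Phi(s)-\Phi(t)\|=\|\Phi(t^{-1}s)\|$. Hence $\Phi$ is a uniform embedding
for every locally finite left invariant metric $d$ on $\Gamma$, with
\begin{equation*}
  \rho_-(r)=\inf_{d(e,s)\geq r}\|\Phi(s)\|,\qquad
  \rho_+(r)=\max_{d(e,s)\leq r}\|\Phi(s)\|.\qedhere
\end{equation*}
\end{proof}

\end{document}
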